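\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\kb}{\bar k}
\newcommand{\PP}{\mathbb P}
\newcommand{\ff}{\mathfrak f}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\chr}{char}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Metabelian quotients of soluble Lie algebras]{Metabelian quotients of finitely presented soluble Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bieri and Strebel proved that every metabelian quotient of a finitely presented soluble group is finitely presented. We show that the analogue for Lie algebras is false over every field. In characteristic zero we determine exactly which split metabelian Lie algebras with module of Krull dimension one are quotients of finitely presented soluble Lie algebras, obtaining a converse to a theorem of Wasserman. In higher dimension we find a further obstruction.
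\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Two theorems of Bieri and Strebel are basic to the theory of finitely presented soluble groups. The first \cite{BS78} says that such a group, if it maps onto $\mathbb Z$, is an ascending HNN extension of a finitely generated group. The second \cite{BS80} says that all its metabelian quotients are finitely presented.

The first theorem has the following counterpart for Lie algebras, due to Wasserman \cite{Wa}:
\begin{quote}
\emph{In a finitely presented soluble Lie algebra, every ideal of codimension one is finitely generated as a Lie algebra.}
\end{quote}

To discuss the second, let $k$ be a field and $M$ a finitely generated metabelian Lie algebra over $k$, given as an extension
\begin{equation}\label{ext}
 0\longrightarrow V\longrightarrow M\longrightarrow Q\longrightarrow 0
\end{equation}
with $V$ and $Q$ abelian. Then $Q$ is finite-dimensional, and $V$ is a finitely generated module over the polynomial ring $S=U(Q)$. Tensor and exterior powers of $V$ are taken over $k$ and carry the diagonal action of $Q$. Bryant and Groves \cite{BG1,BG2} proved that $M$ is finitely presented if and only if $\bigwedge^2V$ is finitely generated over $S$. In \cite{BG3} they went one step beyond the metabelian case, showing that finitely presented centre-by-metabelian Lie algebras are abelian-by-finite-dimensional. See \cite{Ko} for a survey.

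For groups, the condition coming from HNN extensions is precisely the condition for a metabelian group to be finitely presented, and this is how the second theorem is proved. For Lie algebras, Wasserman's condition is weaker than that of Bryant and Groves. Their work therefore leaves open the question whether the metabelian quotients of a finitely presented soluble Lie algebra are finitely presented. We answer this question, and show that for split extensions with $V$ of Krull dimension one, in characteristic zero, the quotients which occur are described by Wasserman's condition.

\subsection{Statement of the main results}

\begin{thm}\label{counter}
Over every field $k$ there is a finitely presented Lie algebra $L$ on three generators such that $L'$ is nilpotent of class two and $L/L''$ is not finitely presented.
\end{thm}

Thus the Bieri--Strebel theorem fails for Lie algebras in derived length three, the first length in which it has any content.

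For the next two theorems we fix an algebraic closure $\kb$ of $k$. We write $X$ for the support of $V\otimes\kb$, a closed subset of the vector space $\operatorname{Hom}_k(Q,\kb)$.

\begin{thm}\label{main}
Let $k$ have characteristic zero, let $M=V\rtimes Q$ be a split extension as in \eqref{ext}, and assume that $\dim X\le 1$. The following are equivalent.
\begin{enumerate}
\item $M$ is a quotient of a finitely presented soluble Lie algebra.
\item $M\cong L/N'$ for a finitely presented Lie algebra $L=N\rtimes Q$ in which $N$ is nilpotent of class at most two.
\item $V\otimes\kb$ is finitely generated over $U(Q_0)$ for every subspace $Q_0\subset Q\otimes\kb$ of codimension one.
\end{enumerate}
\end{thm}

\begin{thm}\label{higher}
Let $k$ be any field and $M$ any extension as in \eqref{ext}, split or not. If $M$ is a quotient of a finitely presented soluble Lie algebra, then
\[
 \dim\overline{Y+Y}=2\dim Y
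\]
for every irreducible closed subset $Y\subset X$. In particular $2\dim X\le\dim Q$.
\end{thm}

\begin{remark}
Theorem \ref{higher} implies that Theorem \ref{main} does not extend to $\dim X=2$; see Corollary \ref{sharp}. We do not obtain a necessary and sufficient condition in higher dimension, or for non-split extensions.
\end{remark}

The algebras in Theorems \ref{counter} and \ref{main} are obtained by imposing only finitely many of the relations $[v,v']=0$ with $v,v'\in V$. In general these cannot force $V$ to be abelian. We show that, together with the Jacobi identity, they nevertheless force all triple brackets to vanish, provided that a certain coherent sheaf attached to $V^{\otimes3}$ has affine support. As in \cite{BS80} and \cite{BG2}, the finiteness condition is tested with valuations. The proof of Theorem \ref{higher} applies the Golod--Shafarevich inequality to a sequence of auxiliary algebras, in the spirit of Wilson's work on groups \cite{Wi}.

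In Section \ref{example} we give a counterexample with four generators and six relations, valid when $\chr k\ne2$, which can be checked by hand.

\section{Graded covers}

In this section $k$ is arbitrary and $V$ is a finitely generated $S$-module. Let $\ff(V)=\bigoplus_{j\ge1}\ff_j(V)$ be the free Lie algebra on the vector space $V$. The action of $Q$ on $V$ extends to an action on $\ff(V)$ by derivations, and $\ff_j(V)$ is a quotient of the $S$-module $V^{\otimes j}$.

\begin{definition}
For a graded $S$-submodule $R\subset\bigoplus_{j\ge2}\ff_j(V)$, let $N(V,R)$ be the quotient of $\ff(V)$ by the ideal generated by $R$. This ideal is stable under $Q$, and we put
\[
 L(V,R)=N(V,R)\rtimes Q.
\]
\end{definition}

The algebra $N=N(V,R)$ is graded and generated by $N_1=V$, and we have $L(V,R)/N'=V\rtimes Q$.

\begin{lem}\label{fp}
If $R$ is finitely generated over $S$, then $L(V,R)$ is finitely presented. It is generated by a basis of $Q$ and a set of module generators of $V$.
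\end{lem}

\begin{proof}
A homomorphism from $\ff(V)\rtimes Q$ to a Lie algebra $B$ is the same as a homomorphism $Q\to B$ together with a map of $Q$-modules $V\to B$. Hence $\ff(V)\rtimes Q$ has a presentation on the stated generators, whose relations are the commutators of the basis elements of $Q$ and the relations in a finite presentation of the $S$-module $V$. To present $L(V,R)$, add a finite set of module generators of $R$.
\end{proof}

The next lemma shows that it is enough to consider covers of this form.

\begin{lem}\label{graded}
Let $L$ be a soluble Lie algebra with a finite presentation having $r$ relators, each of degree at most $n$ in the generators. Suppose that $L$ maps onto $V\rtimes Q$. Then there are submodules $R_j\subset\ff_j(V)$ for $2\le j\le n$, each generated by $r$ elements, such that $N(V,\bigoplus_jR_j)$ is soluble.
\end{lem}

\begin{proof}
Write $L=F/(\rho_1,\dots,\rho_r)$ with $F$ free. Regard the images of the generators in $V\rtimes Q$ as elements of $\ff_1(V)\oplus Q$. This defines a homomorphism $\varphi:F\to\ff(V)\rtimes Q$, and each $\varphi(\rho_i)$ lies in $\bigoplus_{j=2}^n\ff_j(V)$. Let $R_j$ be generated by the components of degree $j$ of these $r$ elements, and put $N=N(V,\bigoplus_jR_j)$.

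Then $\varphi$ induces a homomorphism $L\to N\rtimes Q$. The intersection of its image with $N$ maps onto $N/N'=V$, and hence onto each nilpotent quotient $N/N_{>j}$. So the derived length of $N/N_{>j}$ is at most that of $L$. The same holds for $N$, since $\bigcap_jN_{>j}=0$.
\end{proof}

\begin{lem}\label{notfp}
Suppose that the space of coinvariants $Z=(\bigwedge^2V)_Q$ is infinite-dimensional. If $L$ is a finitely generated Lie algebra which maps onto $V\rtimes Q$, then $L/L''$ is not finitely presented.
\end{lem}

\begin{proof}
The algebra $(V\oplus Z)\rtimes Q$, in which $Z$ is central and $[v,v']$ is the class of $v\wedge v'$, is a quotient of $\ff(V)\rtimes Q$. It is therefore finitely generated. As $Z$ is not finitely generated as an ideal, $V\rtimes Q$ is not finitely presented.

On the other hand $L'/L''$ is a finitely generated module over the noetherian ring $U(L/L')$, so every ideal of $L/L''$ is finitely generated as an ideal. If $L/L''$ were finitely presented, its quotient $V\rtimes Q$ would be so too.
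\end{proof}

\section{Local results}

In this section we assume that there is an element $\ell\in Q$ such that $V$ is finitely generated over $k[\ell]$. If $k$ is infinite and $\dim X\le1$, such an element exists by Noether normalisation. Fix a finite-dimensional subspace $V_0$ with $V=k[\ell]V_0$.

\subsection{The sheaf at infinity}

Let $W=V^{\otimes3}$, and let $a_i$ be the operator on $W$ given by $\ell$ acting on the $i$-th factor. The $a_i$ commute with each other and with the diagonal action of $S$, and $a_1+a_2+a_3$ is the diagonal action of $\ell$. Put $W_{-1}=0$ and
\[
 W_n=S\cdot k[a_1,a_2,a_3]_{\le n}\cdot V_0^{\otimes3}\qquad(n\ge0),
\]
where the subscript bounds the total degree. This is an exhaustive filtration of $W$ by finitely generated $S$-modules. Since $a_1+a_2+a_3$ acts as an element of $S$, any one of the three variables may be omitted without changing $W_n$.

The operators $a_i$ induce operators $A_i$ of degree one on $\gr W=\bigoplus_nW_n/W_{n-1}$. They make $\gr W$ a finitely generated graded module over
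\[
 S[A_1,A_2,A_3]/(A_1+A_2+A_3).
\]
Let $\cG$ be the associated coherent sheaf on $\PP^1_S$. We consider the following condition:
\begin{itemize}
\item (Fin) The map $\Supp\cG\to\Spec S$ has finite fibres.
\end{itemize}

If $\Omega$ is a field containing $\kb$, we regard the points of $X(\Omega)$ as $\kb$-algebra homomorphisms $S\otimes\kb\to\Omega$. Valuations may have any rank and are written multiplicatively.

\begin{lem}\label{valuative}
Suppose that \textup{(Fin)} fails. Then there are an algebraically closed field $\Omega\supset\kb$, a valuation $|\cdot|$ of $\Omega$ trivial on $\kb$, and points $\chi_1,\chi_2,\chi_3\in X(\Omega)$ with the following properties, where $t_i=\chi_i(\ell)$.
\begin{enumerate}
\item $|\chi_1(q)+\chi_2(q)+\chi_3(q)|\le1$ for all $q\in Q\otimes\kb$.
\item $|t_1|=|t_2|=|t_3|>1$.
\item The residues $\lambda_i$ of $t_i/t_1$ are $(\lambda_1,\lambda_2,\lambda_3)=(1,\lambda,-1-\lambda)$, with $\lambda$ transcendental over $\kb$.
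\end{enumerate}
\end{lem}

\begin{proof}
The construction of $\cG$ commutes with extension of $k$, so we may assume that $k=\kb$. By semicontinuity of fibre dimension, $\Supp\cG$ contains a line $D=\{s\}\times\PP^1$ for some closed point $s$.

The Rees module $\bigoplus_nW_n$ is a finitely generated graded $S[A_0,A_1,A_2]$-module, where $A_0$ acts by the inclusions $W_n\subset W_{n+1}$, and $A_1,A_2$ act by $a_1,a_2$. Let $\cF$ be the associated sheaf on $\PP^2_S$. Its restriction to $\{A_0=0\}$ is $\cG$, and its restriction to $\{A_0\ne0\}$ is the sheaf of the $S[a_1,a_2]$-module $W$. Since $A_0$ acts injectively, no irreducible component of $\Supp\cF$ lies in $\{A_0=0\}$. Hence $\Supp\cF$ is the closure of the image of $X^3$ under
\[
 (\chi_1,\chi_2,\chi_3)\longmapsto\big(\chi_1+\chi_2+\chi_3,\ [1:\chi_1(\ell):\chi_2(\ell)]\big),
\]
the sum being taken in the dual space of $Q$.

It follows that $D$ lies in the closure $P$ of the image of an irreducible component $C$ of $X^3$. Give $C$ and $P$ their reduced structures. Let $\Omega$ be an algebraic closure of $k(C)$, and let $(\chi_1,\chi_2,\chi_3)$ be the generic point of $C$. Choose a valuation ring of $\Omega$ dominating the local ring of $P$ at the generic point of $D$.

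This local ring contains the functions $\sum_i\chi_i(q)$, which gives (1). Its maximal ideal contains $A_0/A_1=1/t_1$, and its residue field is the rational function field $k(\lambda)$, where $\lambda$ is the residue of $A_2/A_1=t_2/t_1$. Together with $|t_1+t_2+t_3|\le1$, this gives (2) and (3).
\end{proof}

\subsection{Analysis of the valuations}

\begin{prop}\label{local}
Suppose that $\chr k=0$ and that condition \textup{(3)} of Theorem \ref{main} holds. Then \textup{(Fin)} holds.
\end{prop}

\begin{proof}
Suppose not, and take $\Omega$ and $\chi_i$ as in Lemma \ref{valuative}. We may assume that $k=\kb$. Since $t_i\notin k$ and $\dim X\le1$, the point $\chi_i$ is the generic point of an irreducible curve $C_i\subset X$. The valuation restricts to a place $P_i$ of $k(C_i)$ at which $\ell$ has a pole. For $q\in Q$ put
\[
 \alpha(q)=\max_{1\le i\le 3}\frac{\ord_{P_i}(q)}{\ord_{P_i}(\ell)}\in\mathbb Q\cup\{-\infty\},
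\]
so that $\max_i|\chi_i(q)|=|t_1|^{\alpha(q)}$.

We claim that if $\alpha(q)>0$, then $\alpha(q)=1$, and $\alpha(q-\rho\ell)<1$ for some $\rho\in k$.

Write $\alpha=\alpha(q)=m/n$ in lowest terms with $m,n>0$, and choose $b\in\Omega$ with $b^n=t_1^m$. Let $r_i$ be the residue of $\chi_i(q)/b$. The $r_i$ are not all zero, and since $|b|>1$, Lemma \ref{valuative}(1) gives
\begin{equation}\label{sum}
 r_1+r_2+r_3=0.
\end{equation}
The function $q^n/\ell^m$ is regular at $P_i$. If $c_i\in k$ is its value there, then
\[
 r_i^n=c_i\lambda_i^m .
\]
In particular $\rho=r_1$ lies in $k$, and all the $r_i$ are algebraic over $k(\lambda)$. The derivation $d/d\lambda$ extends to the algebraic closure of $k(\lambda)$, and
\begin{equation}\label{deriv}
 r_i'=\alpha\, r_i\,\lambda_i'/\lambda_i .
\end{equation}
Differentiating \eqref{sum} and dividing by $\alpha$ gives $r_2/\lambda_2=r_3/\lambda_3$. Since $\lambda_2+\lambda_3=-1$, equation \eqref{sum} shows that this common value is $\rho$. Thus $r_i=\rho\lambda_i$ for all $i$, and $\rho\ne0$. Now \eqref{deriv} for $i=2$ reads $\rho=\alpha\rho$, so $\alpha=1$. Then $b=t_1$, and $\chi_i(q-\rho\ell)/t_1$ has residue zero for every $i$. This proves the claim.

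Applying the claim to $q-\rho\ell$, we see that in fact $\alpha(q-\rho\ell)\le0$. Hence the subspace $Q_0=\{q\in Q:\alpha(q)\le0\}$ satisfies $Q=Q_0\oplus k\ell$. By hypothesis $V$ is finitely generated over $U(Q_0)$, so $S/\Ann V$ is integral over $U(Q_0)$. Therefore $t_1$ is integral over $\chi_1(U(Q_0))$, which is contained in the valuation ring. This contradicts $|t_1|>1$.
\end{proof}

\section{Global results}

\subsection{Vanishing of triple brackets}

We keep the notation $\ell$, $V_0$, $W$ and $\cG$ of the previous section. The field $k$ is again arbitrary.

\begin{lem}\label{decomp}
Suppose that \textup{(Fin)} holds. Then there is an integer $c\ge0$ such that, with $K_i=k[a_i]W_c$, every element of $W\oplus W\oplus W$ has the form
\[
 (u,u,u)+(w_1,w_2,w_3),\qquad u\in W,\quad w_i\in K_i .
\]
\end{lem}

\begin{proof}
By Serre's theorem we can choose $c\ge 0$ so that $\gr_nW\to H^0(\PP^1_S,\cG(n))$ is bijective for all $n\ge c$. For $n>c$ consider the map of sheaves
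\[
 \cG(n)\oplus\cG(c)^{\oplus3}\longrightarrow\cG(n)^{\oplus3},\qquad
 (g;g_1,g_2,g_3)\longmapsto\big(g+A_i^{n-c}g_i\big)_{i=1,2,3}.
\]
At any point of $\PP^1_S$ at most one of $A_1,A_2,A_3$ vanishes. On the stalk at that point we can use $g$ to prescribe the corresponding component, and the $g_i$ to prescribe the other two. So the map is surjective.

The scheme-theoretic support of $\cG$ is proper over $\Spec S$ with finite fibres. It is therefore finite over $\Spec S$, and in particular affine. Hence the map above is surjective on global sections. This says that every element of $W_n^{\oplus3}$ is congruent modulo $W_{n-1}^{\oplus3}$ to one of the required form. As $W_c\subset K_i$ for each $i$, the lemma follows by induction on $n$.
\end{proof}

\begin{prop}\label{global}
Suppose that \textup{(Fin)} holds, and let $c$ be as in Lemma \ref{decomp}. Let $R\subset\ff_2(V)$ be the $S$-submodule generated by the elements
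\[
 [\ell^iv,\ell^jv'],\qquad v,v'\in V_0,\quad i+j\le c .
\]
Then $L(V,R)$ is finitely presented, and $N=N(V,R)$ is nilpotent of class at most two.
\end{prop}

\begin{proof}
The first assertion follows from Lemma \ref{fp}. For the second, define maps $\beta_1,\beta_2,\beta_3:W\to N_3$ by sending $v_1\otimes v_2\otimes v_3$ to
\[
 [v_1,[v_2,v_3]],\qquad[v_2,[v_3,v_1]],\qquad[v_3,[v_1,v_2]]
\]
respectively. They are $S$-linear and surjective, and $\beta_1+\beta_2+\beta_3=0$ by the Jacobi identity.

Omitting $a_1$ from the definition of $W_c$, we see that $K_1$ is generated over $S$ by the tensors $\ell^hv_1\otimes\ell^iv_2\otimes\ell^jv_3$ with $v_1,v_2,v_3\in V_0$, $h\ge0$ and $i+j\le c$. Hence $\beta_1(K_1)=0$. In the same way $\beta_2(K_2)=\beta_3(K_3)=0$.

Let $w\in W$, and write $(w,0,0)=(u,u,u)+(w_1,w_2,w_3)$ as in Lemma \ref{decomp}. Then
\[
 \beta_1(w)=(\beta_1+\beta_2+\beta_3)(u)+\sum_i\beta_i(w_i)=0 .
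\]
So $N_3=0$. Since $N$ is generated in degree one, $N_j=0$ for all $j\ge3$.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}

Choose an odd integer $m\ge3$ which is nonzero in $k$. Let $V=k[t]$, and let $Q$ have a basis $x,y$ acting by multiplication by $t$ and $t^m$. Take $\ell=x$.

We first check (Fin). If it failed, Lemma \ref{valuative} with $q=y$ would give
\[
 |t_1^m+t_2^m+t_3^m|\le1<|t_1|^m ,
\]
and hence $1+\lambda^m-(1+\lambda)^m=0$. This is impossible, since $\lambda$ is transcendental and the coefficient of $\lambda$ is $-m\ne0$. By Proposition \ref{global} we obtain a finitely presented Lie algebra $L=N\rtimes Q$, generated by $x$, $y$ and $1\in V$, in which $N\supset L'$ has class at most two.

Next define an alternating bilinear map $B:V\times V\to k[t]$ by
\[
 B(f,g)=\begin{cases}
  f(t)g(-t)-f(-t)g(t)&\text{if }\chr k\ne2,\\[2pt]
  \frac{d}{dt}(fg)&\text{if }\chr k=2.
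 \end{cases}
\]
In both cases $B(t^jf,g)+B(f,t^jg)=0$ for odd $j$, so $B$ factors through $(\bigwedge^2V)_Q$. The values $B(t^j,1)$ for odd $j$ are linearly independent. By Lemma \ref{notfp}, $L/L''$ is not finitely presented. In particular $L''\ne0$, so $L'$ has class exactly two. \qed

\subsection{Proof of Theorem \ref{main}}

Propositions \ref{local} and \ref{global} show that (3) implies (2), and clearly (2) implies (1).

Suppose that a finitely presented soluble Lie algebra $L$ maps onto $M$. This remains true after extending scalars, so we may assume that $k=\kb$. If $Q_0\subset Q$ has codimension one, then the preimage of $V\rtimes Q_0$ is an ideal of codimension one in $L$. By Wasserman's theorem it is a finitely generated Lie algebra, and hence so is $V\rtimes Q_0$. The $V$-components of a finite generating set generate $V$ over $U(Q_0)$. Thus (1) implies (3). \qed

\section{Modules of higher dimension}

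We need two facts about growth. The first is the Golod--Shafarevich inequality \cite{GS}: if a graded associative algebra has $w$ generators of degree one and $r_j$ defining relations of degree $j\ge2$, then its Hilbert series $h(T)$ satisfies
\[
 h(T)\Big(1-wT+\sum_jr_jT^j\Big)\ge1
\]
coefficientwise. The second is Lichtman's theorem \cite{Li} that the enveloping algebra of a finitely generated soluble Lie algebra has subexponential growth.

Consequently, if a soluble graded Lie algebra has a finite presentation with $w$ generators of degree one and $r_j$ relations of degree $j\ge2$, then the Hilbert series of its enveloping algebra converges on $(0,1)$, and
\begin{equation}\label{gs}
 1-w\tau+\sum_jr_j\tau^j>0\qquad\text{for }0<\tau<1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{higher}]
We may assume that $k=\kb$. Let $L$ be a finitely presented soluble Lie algebra mapping onto $M$, with $r$ relators of degree at most $n$. Put $e=\dim Y$, and let $Y_j$ be the closure of the sum of $j$ copies of $Y$. Suppose that $\dim Y_2<2e$. Then $e\ge1$, and
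\[
 \dim Y_j\le\dim Y_2+(j-2)e\le je-1\qquad(j\ge2).
\]
Choose a point $\chi\ne0$ of $Y$. Let $\pp_j\subset S$ be the ideal of $Y_j$, and $\mm_j$ the maximal ideal of the point $j\chi$. For $m\ge1$ put
\[
 V_m=V/(\pp_1+\mm_1^m)V,\qquad w_m=\dim_kV_m .
\]
The module $V/\pp_1V$ has support $Y$. By the theory of Hilbert--Samuel functions there is therefore a constant $\delta>0$ with $w_m\ge\delta m^e$ for large $m$.

The algebra $M/(\pp_1+\mm_1^m)V$ is an extension of $Q$ by $V_m$, and it splits. Indeed, choose $x\in Q$ with $\chi(x)\ne0$. The adjoint action of a lift of $x$ has image in $V_m$ and is invertible on $V_m$, so its kernel is a subalgebra complementary to $V_m$. Thus $L$ maps onto $V_m\rtimes Q$. By Lemma \ref{graded} there are submodules $R_j\subset\ff_j(V_m)$ for $2\le j\le n$, each generated by $r$ elements, such that $N(V_m,\bigoplus_jR_j)$ is soluble.

Now $V_m^{\otimes j}$ is a module over the coordinate ring of $Y^j$, killed by the $jm$-th power of the maximal ideal of $(\chi,\dots,\chi)$. The diagonal action of $S$ is induced by the addition map $Y^j\to Y_j$. Hence $\ff_j(V_m)$ is killed by $\pp_j+\mm_j^{jm}$, and
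\[
 \dim_kR_j\le r\dim_kS/(\pp_j+\mm_j^{jm})=O(m^{je-1})\qquad(m\to\infty).
\]
With $\tau=2/w_m$, which is less than $1$ for large $m$, we obtain
\[
 1-w_m\tau+\sum_{j=2}^n(\dim_kR_j)\,\tau^j=-1+O(1/m).
\]
This contradicts \eqref{gs}.
\end{proof}

\begin{cor}\label{sharp}
Let $V=k[u,v]$, and let $Q$ be the span of the operators of multiplication by $u$, $v^2$ and $(u+v)^3$. Then $V\rtimes Q$ satisfies condition \textup{(3)} of Theorem \ref{main}, but it is not a quotient of any finitely presented soluble Lie algebra.
\end{cor}

\begin{proof}
Every two-dimensional subspace $Q_0\subset Q\otimes\kb$ has a basis whose homogeneous parts of highest degree are two of the forms $u$, $v^2$, $(u+v)^3$. Any two of these vanish simultaneously only at the origin, so $\kb[u,v]$ is finitely generated over $U(Q_0)$. The second assertion follows from Theorem \ref{higher}, since $2\dim X=4>3=\dim Q$.
\end{proof}

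\section{An explicit presentation}\label{example}

We end with an example which uses only Lemmas \ref{fp} and \ref{notfp}. It joins two copies of a finitely presented metabelian Lie algebra of the kind constructed by Baumslag \cite{Ba}, with opposite signs.

\begin{thm}
Suppose that $\chr k\ne2$. Let $L$ be the Lie algebra with generators $x,y,e,f$ and relations
\begin{gather*}
 [x,y]=0,\qquad[y,e]=[x,[x,e]],\qquad[y,f]=-[x,[x,f]],\\
 [e,[x,e]]=0,\qquad[f,[x,f]]=0,\qquad[e,f]=0 .
\end{gather*}
Then $L'$ is nilpotent of class two, and $L/L''$ is not finitely presented.
\end{thm}

\begin{proof}
Let $S=k[x,y]$, and let $V=V_+\oplus V_-$, where $V_\pm=S/(y\mp x^2)\cong k[x]$ have generators $e$ and $f$ respectively. By the proof of Lemma \ref{fp} we have $L=L(V,R)$, where $R$ is generated by $[e,xe]$, $[f,xf]$ and $[e,f]$. Put $N=N(V,R)$.

Identify $\bigwedge^2V_\pm$ with the space of antisymmetric polynomials in $k[t_1,t_2]$. Then $x$ and $y$ act as $t_1+t_2$ and $\pm(t_1^2+t_2^2)$, which generate the ring of symmetric polynomials. So $\bigwedge^2V_\pm$ is generated by $t_1-t_2$, and $[V_+,V_+]=[V_-,V_-]=0$ in $N$.

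Consider the linear map
\[
 \beta:k[t_1,t_2,t_3]\longrightarrow N_3,\qquad t_1^ht_2^it_3^j\longmapsto[x^he,[x^ie,x^jf]].
\]
Its kernel is stable under multiplication by $s_1=t_1+t_2+t_3$ and $s_2=t_1^2+t_2^2-t_3^2$, which correspond to the actions of $x$ and $y$. The kernel contains $k[t_1]$ because $[e,f]=0$. It also contains $k[t_2]$, because $[V_+,V_+]=0$ makes $\beta$ symmetric in $t_1$ and $t_2$.

Put $a=s_1-t_1$ and $b=s_1-t_2$. Then
\[
 2ab=s_1^2-s_2 .
\]
Every monomial in $s_1,a,b$ is the product of an element of $k[s_1,ab]=k[s_1,s_2]$ with a power of $a$ or a power of $b$. Hence
\[
 k[t_1,t_2,t_3]=k[s_1,a,b]=k[s_1,s_2][t_1]+k[s_1,s_2][t_2],
\]
and $\beta=0$. Thus $[V_+,[V_+,V_-]]=0$. The symmetry $e\leftrightarrow f$, $y\mapsto-y$ gives $[V_-,[V_+,V_-]]=0$. So $N_3=0$, and $L'\subset N$ has class at most two.

Finally, $(\bigwedge^2V)_Q$ has the direct summand
\[
 (V_+\otimes V_-)_Q=k[t_1,t_2]/(t_1+t_2,\ t_1^2-t_2^2)\cong k[t_1],
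\]
which is infinite-dimensional. By Lemma \ref{notfp}, $L/L''$ is not finitely presented, and in particular $L''\ne0$.
\end{proof}

\end{document}
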